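# A short proof that generic character varieties are connected

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hausel, Letellier and Rodriguez-Villegas proved that the $\mathrm{GL}_n(\mathbb C)$-character variety of a punctured surface with generic semisimple local monodromies is connected if it is non-empty. Their proof extracts one coefficient from a count of points over finite fields. We give a short geometric proof that treats all genera and all multiplicities at once. If there were two components, one Chern number would be both zero and positive.

## 1. Introduction

Fix $g\ge 0$, $k\ge1$, $n\ge1$ and semisimple conjugacy classes $\mathcal C_1,\dots,\mathcal C_k$ in $\mathrm{GL}_n=\mathrm{GL}_n(\mathbb C)$. Put

$$Z=\Big\{(a_1,b_1,\dots,a_g,b_g,x_1,\dots,x_k)\in \mathrm{GL}_n^{2g}\times\prod_i\mathcal C_i\ :\ \prod_{j}a_jb_ja_j^{-1}b_j^{-1}\prod_i x_i=1\Big\}.$$

The character variety is $\mathcal M=Z/\!/\mathrm{GL}_n$. The classes are *generic* if the product of all their eigenvalues is $1$, but for $0<r<n$ no choice of $r$ eigenvalues from each class has total product $1$. Eigenvalues are counted with multiplicity.

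**Theorem A** ([HLRV2, Theorems 1.1.1 and 5.1.1]). *If the classes are generic and $\mathcal M$ is non-empty, then $\mathcal M$ is connected.*

Let $Z^{\rm irr}\subset Z$ be the open set of tuples with no common invariant subspace other than $0$ and $\mathbb C^n$. We prove the following stronger statement.

**Theorem B.** *For arbitrary semisimple classes, the variety $Z^{\rm irr}$ is irreducible or empty.*

Theorem B implies Theorem A. If a subspace $V$ is invariant under a tuple in $Z$, taking determinants on $V$ gives $\prod_i\det(x_i|_V)=1$. For generic classes this forces $V=0$ or $V=\mathbb C^n$. So $Z=Z^{\rm irr}$, and its image $\mathcal M$ is irreducible, hence connected.

### Previous results

The proof in [HLRV2] starts from the formula of [HLRV1] for the $E$-polynomial of $\mathcal M$. That formula rests on the character table of $\mathrm{GL}_n(\mathbb F_q)$ and on Katz's theorem relating point counts to mixed Hodge numbers. Its lowest coefficient is found by a two-stage analysis of symmetric functions, which uses an inequality of Harcos and treats affine quivers separately. In genus $0$ the proof also needs Crawley-Boevey's root criterion and reflection isomorphisms [CB].

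Letellier [L] extended the theorem to closures of generic classes. The strongest result is due to Shu [S2], who proves irreducibility without genericity; the statement of Theorem B follows from his theorem. His proof takes Theorem A as an input, together with nonabelian Hodge theory and a further point count.

Other methods apply under extra hypotheses:

- nonabelian Hodge theory, when all eigenvalues have modulus $1$ (see [S1, §2.3]);
- parabolic connections with full flags [I];
- dimension estimates for parabolic bundles in genus $0$, under a numerical condition [So];
- cell decompositions, when one class is regular semisimple [Me, Su].

### What is new

The contribution of this paper is the proof. It uses no point counting, character theory, symmetric functions, Hodge theory, root systems or reflections. It does not even use the smoothness of $\mathcal M$. Besides linear algebra and basic algebraic geometry, it needs King's construction of quiver moduli, stated in §3, and the formal properties of Chern classes [F, Chapters 2–3].

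We rewrite a representation as a diagram of invertible matrices indexed by the cells of the surface (§2). We then compactify a given component by letting these matrices degenerate (§3). Each irreducible representation $L$ defines a three-term complex of vector bundles on the compactification. The terms do not depend on $L$, and the two maps drop rank exactly where $L$ occurs (§4). A Chern number of the terms detects whether this happens (§5). So if one $L$ occurs in the component, they all do.

The strategy of comparing Chern classes is Mukai's [Mu], in the form used by Kaledin, Lehn and Sorger [KLS, §4] for compact moduli spaces of sheaves on K3 and abelian surfaces. Lemma 6 adapts the blow-up computation of Markman [Ma] and [KLS]. McGerty and Nevins [MN] extended a three-term complex over a quiver compactification to study the cohomology of multiplicative quiver varieties, with connectedness as a hypothesis. The framing in §3 is that of Engel and Reineke [ER].

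Two ingredients added here make the argument short. The cellular model reduces the extension of the complex to a few lines of linear algebra. Lemma 5 removes any need for deformation theory or transversality.

## 2. Representations as diagrams

Assume from now on that $Z^{\rm irr}\neq\emptyset$. Choose $t_i\in\mathcal C_i$, and let $G_i\subset\mathrm{GL}_n$ be its centralizer. Put

$$m=2g+k,\qquad z=\sum_{i=1}^k\dim G_i,\qquad d=(m-2)n^2-z+2 .$$

Since $\dim G_i$ is the sum of the squares of the eigenvalue multiplicities of $t_i$, it is congruent to $n$ modulo $2$. Hence **$d$ is even**.

### The word

Substitute $x_i=h_it_ih_i^{-1}$ in the equation of $Z$. It becomes

$$\ell_1\tau_1\,\ell_2\tau_2\cdots\ell_{2m}\tau_{2m}=1, \tag{1}$$

where $\ell_1,\dots,\ell_{2m}$ is the sequence of letters

$$a_1,b_1,a_1^{-1},b_1^{-1},\ \dots,\ a_g,b_g,a_g^{-1},b_g^{-1},\ h_1,h_1^{-1},\ \dots,\ h_k,h_k^{-1}.$$

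If $\ell_p$ is the letter $h_i$, we set $\tau_p=t_i$ and $v(p)=i$. For all other $p$ we set $\tau_p=1$ and $v(p)=0$.

Positions $p$ are taken modulo $2m$. Let $\bar p$ be the position of the letter inverse to $\ell_p$, and put $\sigma(p)=\overline{p+1}$. Then

$$\text{the orbits of }\sigma\text{ are the fibres of }v. \tag{2}$$

Indeed, a commutator in positions $p+1,\dots,p+4$ gives $p\mapsto p+3\mapsto p+2\mapsto p+1\mapsto p+4$. A pair $h_i,h_i^{-1}$ in positions $p+1,p+2$ gives $p\mapsto p+2$ and fixes $p+1$.

Call $0,\dots,k$ the *vertices* and the $m$ pairs $e(p)=\{p,\bar p\}$ the *edges*, and add one *face* $f$. These are the cells of the surface obtained by gluing the sides of a $2m$-gon according to the word. We will use only (2).

### Diagrams

A *diagram* $F$ consists of finite-dimensional vector spaces $F_v,F_e,F_f$, one for each cell, and linear maps

$$F_{v(p)}\xrightarrow{\ r_p\ }F_{e(p)}\xrightarrow{\ s_p\ }F_f\qquad(p\in\mathbb Z/2m).$$

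For $1\le i\le k$, the space $F_i$ is also graded by the eigenvalues of $t_i$, and we let $t_i$ act on the summand of degree $\lambda$ by the scalar $\lambda$. Morphisms and subdiagrams must respect the gradings. A linear map respects the grading exactly when it commutes with $t_i$.

Thus diagrams are the representations of a quiver without oriented cycles, in which each graded summand has its own node. Call a diagram *admissible* if

$$s_p\,r_p\,\tau_p=s_{p+1}\,r_{\sigma(p)}\qquad\text{for all }p. \tag{3}$$

Let $R$ be the vector space of all diagrams in which every space is $\mathbb C^n$ and $F_i$ is graded by the eigenspaces of the matrix $t_i$. The isomorphism classes in $R$ are the orbits of the connected base-change group

$$G=\mathrm{GL}_n\times\prod_{i=1}^k G_i\times \mathrm{GL}_n^m\times\mathrm{GL}_n,\qquad \dim G=(m+2)n^2+z .$$

Suppose all the maps of $F\in R$ are invertible. Put

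$$\ell_p=r_{\bar p}^{-1}r_p,\qquad u_p=s_pr_{\bar p}.$$

Since $\ell_{\bar p}=\ell_p^{-1}$, this assigns matrices to the letters $a_j,b_j,h_i$. To give $F$ is the same as to give these $m$ matrices, one of $r_p,r_{\bar p}$ for each edge, and all the $u_p$.

Condition (3) now reads $u_{p+1}=u_p\ell_p\tau_p$. These equations determine all the $u_p$ from $u_1$, and they are consistent exactly when (1) holds. So there is an isomorphism of varieties

$$\{\text{invertible admissible }F\in R\}\ \cong\ \{\text{solutions of (1) in }\mathrm{GL}_n^m\}\times\mathrm{GL}_n^{m+1}. \tag{4}$$

Let $S$ be the open subset of (4) on which the tuple $(a_j,b_j,h_it_ih_i^{-1})$ lies in $Z^{\rm irr}$. The group $G$ changes this tuple by simultaneous conjugation, so $S$ is $G$-invariant. Since $S$ maps onto $Z^{\rm irr}$, **it suffices to prove that $S$ is irreducible.**

**Lemma 1.** *Every irreducible component of $S$ has dimension at least $\dim G+d-1$.*

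*Proof.* The left side of (1) has constant determinant $\prod_i\det t_i$, which equals $1$ because $Z\ne\emptyset$. So the solutions of (1) form a fibre of a morphism $\mathrm{GL}_n^m\to\mathrm{SL}_n$. By (4), every component of $S$ has dimension at least

$$mn^2-(n^2-1)+(m+1)n^2=2mn^2+1=\dim G+d-1.\qquad\square$$

### Stability

For a diagram $E$ put

$$\theta(E)=\sum_p\big(\dim E_f-\dim E_{v(p)}\big).$$

This function is additive in exact sequences and vanishes on $R$. Call $F\in R$ *semistable* if $\theta(E)\ge0$ for every non-zero proper subdiagram $E$, and *stable* if these inequalities are strict.

**Lemma 2.** *Every $L\in S$ is stable. If $F\in R$ is semistable, every non-zero morphism $L\to F$ or $F\to L$ is an isomorphism. In particular $\operatorname{End}L=\mathbb C$.*

*Proof.* Let $E\subset L$ be a subdiagram. The maps of $L$ are injective, so $\dim E_{v(p)}\le\dim E_{e(p)}\le\dim E_f$, and $\theta(E)\ge0$.

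If $\theta(E)=0$, all the maps of $E$ are isomorphisms. Then $a_j$ and $b_j$ preserve $E_0$, and $h_iE_i=E_0$. Since $E_i$ is graded, $h_it_ih_i^{-1}$ also preserves $E_0$. So $E_0$ is $0$ or $\mathbb C^n$, and $E$ is $0$ or $L$. This proves stability.

Now take a non-zero morphism between $L$ and $F$, in either direction. Its kernel and image both have $\theta\ge0$, and the two values add up to $0$. So both values vanish. By stability of $L$, the morphism is injective if $L$ is its source and surjective if $L$ is its target. As $L$ and $F$ have the same dimensions, it is an isomorphism. Finally, $\operatorname{End}L$ is a finite-dimensional division algebra over $\mathbb C$, so it equals $\mathbb C$. $\square$

## 3. A projective family

A *family* over a $\mathbb C$-scheme is a diagram of vector bundles whose ranks, and whose graded ranks, are those of $R$. It is *admissible* if (3) holds.

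We use the following standard result [K, §§3–5]; see also [R, §3.5].

> **King's theorem.** Fix a finite quiver without oriented cycles, a dimension vector $(n_x)$, and an integral linear function $\vartheta$ on dimension vectors that vanishes at $(n_x)$. Call a representation on the spaces $\mathbb C^{n_x}$ semistable (resp. stable) if $\vartheta\geq0$ (resp. $\vartheta>0$) on all its non-zero proper subrepresentations. Suppose every semistable representation is stable. Then the stable representations form an open set $U$, and $U$ is a principal bundle with group $(\prod_x\mathrm{GL}_{n_x})/\mathbb C^\times$ over a projective variety $N$.

**Proposition 3.** *Suppose $d\ge0$. Let $X$ be an irreducible component of $S$, let $\overline X$ be its closure in $R$, and let $L\in X$. There is an irreducible projective variety $Y$ of dimension $d$, with an admissible family $\mathcal F$, such that:*

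1. *every fibre $\mathcal F_y$ is isomorphic to a semistable member of $\overline X$;*
2. *the set of $y\in Y$ with $\mathcal F_y\cong L$ is finite and non-empty.*

*Proof.* **Framing.** Add to the quiver a node of dimension $1$, with one arrow to $f$. A representation is then a pair $(F,w)\in R\times\mathbb C^n$, and the group in King's theorem is $(G\times\mathbb C^\times)/\mathbb C^\times\cong G$. A subrepresentation is a pair $(E,\varepsilon)$, where $E\subset F$, $\varepsilon\in\{0,1\}$, and $w\in E_f$ if $\varepsilon=1$.

Write $|E|$ for the total dimension of $E$. Put $\nu=|F|$ and

$$\vartheta(E,\varepsilon)=\nu\,\theta(E)+|E|-\nu\varepsilon .$$

We need three facts.

- *Every semistable pair is stable.* If $\vartheta(E,\varepsilon)=0$, then $\nu$ divides $|E|$. So $E$ is $0$ or $F$, and $(E,\varepsilon)$ is $(0,0)$ or $(F,1)$.
- *If $(F,w)$ is stable, then $F$ is semistable and $w\neq0$.* For $E\subsetneq F$ we have $0\le\vartheta(E,0)<\nu(\theta(E)+1)$, so $\theta(E)\geq 0$. If $w=0$, then $(0,1)$ is a subrepresentation with $\vartheta<0$.
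- *If $F$ is stable and $w\ne0$, then $(F,w)$ is stable.* The pair $(0,1)$ is not a subrepresentation, and $\vartheta(F,0)=\nu>0$. For $0\ne E\subsetneq F$ we have $\theta(E)\geq1$, so $\vartheta(E,\varepsilon)\ge|E|>0$.

King's theorem gives a principal $G$-bundle $q:U\to N$ with $N$ projective. The tautological diagram on $U$ is $G$-equivariant, so it descends to a family $\mathcal F$ on $N$.

Since $G$ is connected, $X$ and $\overline X$ are $G$-invariant. The set $U\cap(\overline X\times\mathbb C^n)$ is non-empty by Lemma 2. It is irreducible, $G$-invariant and closed in $U$. Its image $W\subset N$ is therefore closed and irreducible, and Lemma 1 gives

$$\dim W=\dim X+n-\dim G\ \ge\ d+n-1 .$$

**Slicing.** The set $P=\{y\in N:\mathcal F_y\cong L\}$ equals $q(\{L\}\times(\mathbb C^n\setminus0))$, so it lies in $W$. The scalars in $G$ fix $L$ and rescale $w$. Hence $P$ is an image of $\mathbb P^{n-1}$. It is thus closed, non-empty and of dimension at most $n-1$.

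Fix $y_0\in P$ and a projective embedding of $N$. Cut $W$ by $n-1$ general hyperplanes through $y_0$. The intersection meets $P$ in a finite set and has dimension at least $d$ at $y_0$. Let $Y$ be an irreducible closed subvariety of this intersection that has dimension $d$ and contains $y_0$.

Properties 1 and 2 hold by construction. The closed condition (3) holds on $\overline X$, hence on every fibre over $Y$. As $Y$ is reduced, $\mathcal F|_Y$ is admissible. $\square$

## 4. The cellular complex

Let $\mathcal F$ be an admissible family over a $\mathbb C$-scheme $T$, with maps $r_p,s_p$. Define vector bundles on $T$ by

$$K^0=\bigoplus_{v}\mathcal Hom_{\rm gr}(\mathcal O^n,\mathcal F_v),\qquad K^1=\bigoplus_e\mathcal Hom(\mathcal O^n,\mathcal F_e),\qquad K^2=\mathcal Hom(\mathcal O^n,\mathcal F_f).$$

Here "gr" means commuting with $t_i$ at a vertex $i\geq1$, and imposes no condition at the vertex $0$. We have

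$$\operatorname{rk}K^1-\operatorname{rk}K^0-\operatorname{rk}K^2=mn^2-(n^2+z)-n^2=d-2. \tag{5}$$

After choosing one position in each edge, we write sections of $K^1$ as tuples $(\psi_p)_{p\in\mathbb Z/2m}$ with $\psi_p:\mathcal O^n\to\mathcal F_{e(p)}$ and $\psi_{\bar p}=-\psi_p$.

Let $L\in S$ have maps $\tilde r_p,\tilde s_p$, and let $L_T$ be the corresponding constant family. For a section $\varphi=(\varphi_v)$ of $K^0$, put $\varphi^{(p)}=r_p\,\varphi_{v(p)}\,\tilde r_p^{-1}$. Define

$$K^0\xrightarrow{\ \alpha\ }K^1\xrightarrow{\ \beta\ }K^2,\qquad \alpha(\varphi)_p=\varphi^{(p)}-\varphi^{(\bar p)},\qquad \beta(\psi)=\sum_p s_p\,\psi_p\,\tilde s_p^{-1}.$$

**The maps $\alpha$ and $\beta$ depend on $L$, but the bundles do not.** The construction commutes with base change.

**Lemma 4.** *We have $\beta\alpha=0$. There are identifications, compatible with base change,*

$$\Gamma(T,\ker\alpha)=\operatorname{Hom}(L_T,\mathcal F),\qquad \Gamma(T,\ker\beta^\vee)=\operatorname{Hom}(\mathcal F,L_T).$$

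*Proof.* Both $\mathcal F$ and $L$ satisfy (3), and $\varphi_{v(p)}$ commutes with $\tau_p$. Hence

$$s_{p+1}\,\varphi^{(\sigma(p))}\,\tilde s_{p+1}^{-1}=s_pr_p\,\tau_p\varphi_{v(p)}\tau_p^{-1}\,(\tilde s_p\tilde r_p)^{-1}=s_p\,\varphi^{(p)}\,\tilde s_p^{-1}. \tag{6}$$

Since $\sigma(p)=\overline{p+1}$, summing over $p$ gives $\beta\alpha=0$.

*The kernel of $\alpha$.* We have $\alpha(\varphi)=0$ exactly when $\varphi^{(p)}$ depends only on the edge $e(p)$. In that case call it $\varphi_{e(p)}$. By (6), the map $s_p\varphi_{e(p)}\tilde s_p^{-1}$ is independent of $p$; call it $\varphi_f$. Then $(\varphi_v,\varphi_e,\varphi_f)$ is the unique morphism $L_T\to\mathcal F$ extending $\varphi$. Conversely, the vertex components of any morphism lie in $\ker\alpha$.

*The kernel of $\beta^\vee$.* By the trace pairing, a section of $(K^2)^\vee$ is a map $\chi:\mathcal F_f\to\mathcal O^n$, and

$$\langle\chi,\beta(\psi)\rangle=\sum_p\operatorname{tr}\big(\tilde s_p^{-1}\chi s_p\,\psi_p\big).$$

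So $\beta^\vee\chi=0$ exactly when $\tilde s_p^{-1}\chi s_p$ depends only on $e(p)$. In that case call it $\chi_{e(p)}$, and put $\chi^{(p)}=\tilde r_p^{-1}\chi_{e(p)}r_p$. Using $e(\sigma(p))=e(p+1)$ and (3), we get

$$\chi^{(\sigma(p))}=(\tilde s_{p+1}\tilde r_{\sigma(p)})^{-1}\,\chi\,s_{p+1}r_{\sigma(p)}=\tau_p^{-1}\chi^{(p)}\tau_p .$$

Now apply (2). The maps $\chi^{(p)}$ with $v(p)=0$ are all equal; call their common value $\chi_0$. For the single $p$ with $v(p)=i\geq1$, the map $\chi_i=\chi^{(p)}$ commutes with $t_i$. So $(\chi_v,\chi_e,\chi)$ is the unique morphism $\mathcal F\to L_T$ extending $\chi$. Conversely, the face component of any morphism lies in $\ker\beta^\vee$. $\square$

The next lemma says that $\alpha$ and $\beta$ drop rank along the same subscheme.

**Lemma 5.** *Let $\mathcal F$ be an admissible family with semistable fibres over a variety $Y$. Let $L\in S$, and suppose that $\Sigma=\{y:\mathcal F_y\cong L\}$ is finite, possibly empty. Then there is a finite subscheme $T\subset Y$ with underlying set $\Sigma$ such that*

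$$\operatorname{coker}\alpha^\vee\cong\mathcal O_T\cong\operatorname{coker}\beta .$$

*Proof.* Put $M=\operatorname{coker}\alpha^\vee$ and $M'=\operatorname{coker}\beta$. For any closed subscheme $T\subset Y$, Lemma 4 applied to $\mathcal F|_T$ gives

$$\operatorname{Hom}(M,\mathcal O_T)=\operatorname{Hom}(L_T,\mathcal F|_T),\qquad \operatorname{Hom}(M',\mathcal O_T)=\operatorname{Hom}(\mathcal F|_T,L_T). \tag{7}$$

First take $T$ to be a point. By Lemma 2, the fibres of $M$ and $M'$ have dimension $1$ on $\Sigma$ and dimension $0$ elsewhere. By Nakayama's lemma, $M\cong\mathcal O_T$ and $M'\cong\mathcal O_{T'}$ for some finite subschemes $T,T'$ with underlying set $\Sigma$.

By (7), the isomorphism $M\to\mathcal O_T$ gives a morphism $L_T\to\mathcal F|_T$ that is non-zero on every fibre. By Lemma 2 it is invertible on every fibre, so it is invertible. By (7) again, its inverse gives a map $\mathcal O_{T'}\cong M'\to\mathcal O_T$ that is non-zero on the fibre at every point of $\Sigma$. This map is surjective, so $T\subset T'$. Exchanging the roles of $M$ and $M'$ gives $T'\subset T$. $\square$

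## 5. A Chern number

**Lemma 6.** *Let $Y$ be an irreducible projective variety, possibly singular, of even dimension $d\ge2$. Let $K^0\xrightarrow{\alpha}K^1\xrightarrow{\beta}K^2$ be a complex of vector bundles with $\operatorname{rk}K^1-\operatorname{rk}K^0-\operatorname{rk}K^2=d-2$. Suppose that $\operatorname{coker}\alpha^\vee\cong\mathcal O_T\cong\operatorname{coker}\beta$ for a finite subscheme $T$. Let $\gamma_j$ be the degree $j$ part of*

$$\gamma=\frac{c(K^1)}{c(K^0)\,c(K^2)} .$$

*Then $\int_Y\gamma_d$ is zero if $T$ is empty, and positive otherwise.*

*Proof.* Let $Y'\to Y$ be the blow-up of $T$. Let $D$ be the exceptional Cartier divisor, and put $\delta=c_1(\mathcal O(D))$. Pull the complex back to $Y'$. This does not change $\int\gamma_d$, and both cokernels become $\mathcal O_D$.

We use the following observation twice.

$(*)$ *If a map $u:V\to V'$ of vector bundles on $Y'$ has cokernel $\mathcal O_D$, then $\ker u$ is a subbundle of $V$ of rank $\operatorname{rk}V-\operatorname{rk}V'$, and*

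$$c(\ker u)=\frac{c(V)}{c(V')(1-\delta)}.$$

To see this, form the fibre product $Q$ of the surjections $V'\to\mathcal O_D\leftarrow\mathcal O$. There are exact sequences

$$0\to\mathcal O(-D)\to Q\to V'\to0,\qquad 0\to\operatorname{im}u\to Q\to\mathcal O\to0 .$$

They show that $Q$ and $\operatorname{im}u$ are locally free. They also show that $\operatorname{im}u$ has the rank of $V'$ and total Chern class $c(V')(1-\delta)$. This gives $(*)$.

Apply $(*)$ to $\beta$. Then $J=\ker\beta$ is a subbundle of $K^1$, and $\alpha$ factors through it. Since $(K^1)^\vee\to J^\vee$ is surjective, the induced map $J^\vee\to(K^0)^\vee$ still has cokernel $\mathcal O_D$. By $(*)$ again, its kernel $H$ is a vector bundle of rank $d-2$. Dualizing changes the signs in odd degrees, so

$$c(H^\vee)=\frac{c(J)}{c(K^0)(1+\delta)}=\frac{\gamma}{1-\delta^2}.$$

The degree $d$ part vanishes, because $\operatorname{rk}H<d$. As $d$ is even, this says

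$$0=\int_{Y'}\big(\gamma_d+\gamma_{d-2}\,\delta^2+\dots+\gamma_2\,\delta^{d-2}+\delta^d\big).$$

The bundles $K^i$ are trivial on $D$, since there they are pulled back from the finite scheme $T$. So the mixed terms vanish, and

$$\int_Y\gamma_d=-\int_{Y'}\delta^d=\int_D(-\delta)^{d-1}.$$

If $T$ is empty, so is $D$, and this number is $0$. Otherwise $D$ is a non-empty projective scheme of pure dimension $d-1$. The line bundle $\mathcal O(-D)$ is relatively ample for the blow-up, hence ample on $D$. So the number is positive. $\square$

## 6. Proof of Theorem B

Let $X$ be an irreducible component of $S$, and choose $L\in X$. Suppose there is some $L'\in S\setminus X$. Since $\overline X$ is $G$-invariant and $\overline X\cap S=X$, no member of $\overline X$ is isomorphic to $L'$.

In particular, Lemma 2 gives $\operatorname{Hom}(L',L)=\operatorname{Hom}(L,L')=0$. Consider the complex attached to $L'$ and to the family $L$ over a point. By Lemma 4, $\alpha$ is injective, $\beta$ is surjective and $\beta\alpha=0$. So (5) gives $d\ge2$. Recall that $d$ is even.

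Take $Y$ and $\mathcal F$ from Proposition 3. They determine the bundles $K^0,K^1,K^2$, and hence the number $\int_Y\gamma_d$. We apply Lemmas 5 and 6 twice.

- Use the maps $\alpha,\beta$ defined by $L$. The set $\{y:\mathcal F_y\cong L\}$ is finite and non-empty, so $\int_Y\gamma_d>0$.
- Use the maps $\alpha,\beta$ defined by $L'$. The set $\{y:\mathcal F_y\cong L'\}$ is empty, so $\int_Y\gamma_d=0$.

This is a contradiction. Hence $S=X$ is irreducible, and so is its image $Z^{\rm irr}$. This proves Theorem B, and with it Theorem A. $\blacksquare$
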